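\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title{Critical exponential integrability and asymptotically sharp $L^p$ norms
of homogeneous singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every homogeneous Calder\'on--Zygmund operator $T$ the limit
$\kappa=\lim_{p\to\infty}\|T\|_p/p$ exists, and that $1/\kappa$ is exactly the critical
exponent of exponential integrability of $Tf$ for $|f|\leq 1$. If $T$ is real valued, then
$\|T\|_p=\kappa p+O(1)$, and the distribution function of $Tf$ is $O(e^{-\lambda/\kappa})$ with no
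loss in the exponent. We then determine the constant for all sufficiently high powers of the
complex Riesz transform $R$, whose norms are the subject of a question of Iwaniec and Martin
(J. Reine Angew. Math. 1996). We obtain $\|R^k\|_p=k^{1-2/p}(p/2+O(1))$. Thus the value conjectured
by Carbonaro, Dragi\v{c}evi\'c and Kova\v{c} (Math. Ann. 2023) is correct up to a factor $1+O(1/p)$,
uniformly for large $k$. The proof is a blow-up analysis of the dual $L^1$ problem.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be a nonempty open set of finite measure, $0<\alpha<n$ and $p=n/\alpha$.
Extending the inequality of Trudinger \cite{Tr} and Moser \cite{Mo}, Adams \cite{Ad} proved that
$$
\sup_{\|f\|_{L^p(\Omega)}\leq 1}\int_\Omega
\exp\Big(\gamma\big||x|^{\alpha-n}*f\big|^{p/(p-1)}\Big)dx<+\infty
\quad\Longleftrightarrow\quad \gamma\leq \frac{n}{|S^{n-1}|}.
$$
In the limit case $\alpha=0$ the potential becomes a singular integral $T$ and $f$ is bounded.
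The theory of Calder\'on and Zygmund \cite{CZ} gives
\begin{equation}\label{exp}
\sup_{|f|\leq \one_\Omega}\int_\Omega e^{\gamma|Tf|}dx<+\infty
\end{equation}
for small $\gamma>0$, and also
\begin{equation}\label{lp}
\|T\|_p\leq Ap,\qquad 2\leq p<\infty,
\end{equation}
where $\|T\|_p$ is the operator norm on $L^p(\R^n)$. The best constants now depend on the
cancellation of the kernel, and they have been found only for special operators. For the Hilbert
transform, Stein and Weiss \cite{SW} computed the distribution function of $H\one_E$, and Pichorides
\cite{Pi} proved that $\|H\|_p=\cot(\pi/2p)$ for $p\geq2$. For the Riesz transforms we refer to
Iwaniec and Martin \cite{IM} and Os\c{e}kowski \cite{Os}, and for second order Riesz transforms to
Geiss, Montgomery-Smith and Saksman \cite{GMS}. For the Beurling transform $S$ and measurable subsets
$E$ of the unit disc $\mathbb D$, Eremenko and Hamilton \cite{EH}, following Astala \cite{As}, proved
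\begin{equation}\label{EH}
\int_{\mathbb D\setminus E}|S\one_E|\,dx\leq |E|\log\frac{\pi}{|E|}.
\end{equation}
For a general operator the usual passage from (\ref{lp}) to (\ref{exp}) is not sharp, since
expanding the exponential only gives $\gamma<1/(eA)$.

A family for which the best constants have remained open consists of the powers of the complex Riesz
transform. Identify $\R^2$ with $\C$, and let $R^k$, $k\geq1$, be the operator on complex functions with
multiplier $(\bar\xi/|\xi|)^k$, so that $R^2=S$. Iwaniec and Martin \cite{IM} raised the question of
the size of $\|R^k\|_p$. For even $k$ its order of magnitude was found by Dragi\v{c}evi\'c, Petermichl
and Volberg \cite{DPV} and Dragi\v{c}evi\'c \cite{Dr}. Carbonaro, Dragi\v{c}evi\'c and Kova\v{c}
\cite{CDK} proved that $\|R^k\|_p$ is comparable to $k^{1-2/p}p$ for all $k\geq1$ and $p\geq2$. The
conjectured value (see \cite{CDK}) is
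\begin{equation}\label{conj}
\gamma_k(p)=\frac{\Gamma(1/p)\,\Gamma(1/q+k/2)}{\Gamma(1/q)\,\Gamma(1/p+k/2)},
\qquad k\geq 2,\quad p\geq2,\quad \frac1p+\frac1q=1 .
\end{equation}

We first show that the best constants in (\ref{exp}) and (\ref{lp}) are governed by one number, and
then compute this number for $R^k$. Let $X,Y$ be finite dimensional real normed spaces; all pointwise
norms are denoted by $|\cdot|$. By a \emph{homogeneous singular integral} we mean a bounded linear
operator $T:L^2(\R^n;X)\to L^2(\R^n;Y)$ that commutes with translations and dilations, and satisfies
$Tf(x)=\int K(x-y)f(y)dy$ off the support of every bounded compactly supported $f$. Here
$K\not\equiv0$ is locally integrable off the origin, homogeneous of degree $-n$, and satisfies
H\"ormander's condition
\begin{equation}\label{hor}
\sup_{y\neq0}\int_{|x|\geq2|y|}|K(x-y)-K(x)|\,dx<+\infty.
\end{equation}
We call $Y$ polyhedral if its unit ball is a polytope. The main example is $Y=\R$.

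\begin{theorem}\label{T1}
For every homogeneous singular integral $T$ there are constants $\kappa=\kappa(T)>0$ and $C$ such that
$$\kappa p-C\leq\|T\|_p\leq \kappa p+C\log p,\qquad 2\leq p<\infty .$$
If $Y$ is polyhedral, then $\big|\|T\|_p-\kappa p\big|\leq C$.
\end{theorem}

\begin{theorem}\label{T2}
Let $T$ and $\kappa$ be as in Theorem \ref{T1}. Then (\ref{exp}) holds if and only if
$\gamma<1/\kappa$. If $Y$ is polyhedral, there are $C=C(T)$ and $c=c(T,\Omega)>0$ such that
$$
c\,e^{-\lambda/\kappa}\leq\sup_{|f|\leq\one_\Omega}\big|\{x\in\Omega:|Tf(x)|>\lambda\}\big|
\leq C|\Omega|\,e^{-\lambda/\kappa},\qquad\forall\lambda\geq0 .
$$
For general $Y$ this holds with an extra factor $(2+\lambda)^{\dim Y}$ on the right.
\end{theorem}

\begin{theorem}\label{T3}
There are absolute constants $k_0$ and $C$ such that for all $k\geq k_0$ and $2\leq p<\infty$,
$$
k^{1-2/p}\Big(\frac p2-C\Big)\leq\|R^k\|_p\leq k^{1-2/p}\Big(\frac p2+C\Big).
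$$
In particular $\kappa(R^k)=k/2$, and $\|R^k\|_p=(1+O(1/p))\,\gamma_k(p)$ uniformly in $k\geq k_0$.
\end{theorem}

\begin{theorem}\label{T4}
There is an absolute constant $C$ such that for $k\geq k_0$, $\Omega\subset\C$ and $|f|\leq\one_\Omega$,
$$\big|\{z\in\C:|R^kf(z)|>\lambda\}\big|\leq C\,\frac{|\Omega|}{k^2}\,e^{-2\lambda/k},
\qquad\forall\lambda\geq k .$$
If $\Omega$ is a disc, one such $f$ satisfies the reverse inequality for all $\lambda\geq k$, with
another positive absolute constant.
\end{theorem}

By duality, Theorem \ref{T1} also gives $(p-1)\|T\|_p\to\kappa(T^*)$ as $p\to1$. To our knowledge,
neither the existence of these limits nor their relation to the critical exponent was known for
general kernels. Concentration at one point shows, for $Y=\R$, that
\begin{equation}\label{point}
\kappa(T)\geq\frac1n\int_{S^{n-1}}|K|\,d\sigma .
\end{equation}
The right hand side is the limiting weak type constant of Janakiraman \cite{Ja}. The inequality can
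be strict: for a Riesz transform the two sides are $2/\pi$ and $2/(\pi n)$. Theorem \ref{T3} says that
for $R^k$ with $k$ large, no configuration of many bubbles at many scales does better than one point.

We do not prove the exact identity $\|R^k\|_p=\gamma_k(p)$, and we do not determine $\kappa(R^k)$ for
$3\leq k<k_0$. Some restriction on $k$ is needed, since $\kappa(R)\geq2/\pi>1/2$. For $k=2$, Theorem
\ref{T1} and (\ref{EH}) give $\|S\|_p=p+O(\log p)$. We record this in Section \ref{S24} as an
illustration, without a claim of priority.

The proof of Theorems \ref{T1} and \ref{T2} rests on the fact that the extremal quantity of the dual
$L^1$ problem is additive in the logarithm of the height, up to a bounded error. The passage from there
to upper bounds in $L^p$ is a rearrangement argument of the classical type (see \cite{OW,BS}). For
Theorems \ref{T3} and \ref{T4} we select two blow-up radii by means of the concentration function, as in
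Lions \cite{Li}, and argue differently according to whether they are comparable. The oscillation of the
kernel is exploited through the radial lemma of Strauss \cite{St}.

Section 2 contains the proof of Theorems \ref{T1} and \ref{T2}, and Section 3 that of Theorems
\ref{T3} and \ref{T4}. Cubes have sides parallel to the axes, and $h_Q$ is the mean of $h$ on $Q$. The
\emph{decomposition of $h$ at height $\alpha$} is the Calder\'on--Zygmund decomposition
$h=g+\sum_Pb_P$, where $P$ runs over the maximal dyadic cubes (of $\R^n$, or of a given cube) with
$|h|_P>\alpha$, and $b_P=(h-h_P)\one_P$. It satisfies $|g|\leq2^n\alpha$, $\|g\|_1\leq\|h\|_1$ and
$\sum|P|\leq\|h\|_1/\alpha$.

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Until Section \ref{S24} we take $Y=\R$, and we allow $K\equiv0$. Let $U=T^*$, which maps real
functions to $X^*$-valued functions. Unless stated otherwise, $C$ depends only on $n$ and on upper
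bounds for $\|T\|_2$ and (\ref{hor}). Let $Q^*$ be the concentric dilate of $Q$ by the factor
$2\sqrt n$. If $b$ is bounded, supported in $Q$ and has mean zero, then
\begin{equation}\label{atom}
\int_{\R^n\setminus Q^*}|Ub|\,dx\leq C\|b\|_1,\qquad \|Ub\|_1\leq C|Q|^{1/2}\|b\|_2 .
\end{equation}

\subsection{The dual extremal problem}

Let $Q_0=[-\frac12,\frac12)^n$. For $s\geq0$ define
$$
\cH_s=\Big\{h:\ 0\leq h\leq e^s\one_{Q_0},\ \int h\,dx=1\Big\},\qquad
a(s)=\sup_{h\in\cH_s}\|U(h-\one_{Q_0})\|_1 .
$$
The function $a$ is finite and nondecreasing. By invariance, if $0\leq h\leq e^sh_Q$ on a cube $Q$, then
\begin{equation}\label{scale}
\|U((h-h_Q)\one_Q)\|_1\leq a(s)\int_Qh\,dx .
\end{equation}
In the definition of $a(s)$ it suffices to take $h=e^s\one_E$, where $E$ is a finite union of disjoint
cubes. Indeed, given $h\in\cH_s$, choose in each dyadic subcube $P$ of $Q_0$ of side $2^{-j}$ a cube of
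volume $e^{-s}\int_Ph$, and let $E_j$ be their union. Then $e^s\one_{E_j}\rightharpoonup h$ weakly in
$L^2$, and the $L^1$ norm is lower semicontinuous under weak $L^2$ convergence.

\begin{proposition}\label{P5}
There is $\kappa\in[0,C]$ such that $|a(s)-\kappa s|\leq C$ for all $s\geq0$. It satisfies
(\ref{point}).
\end{proposition}

\begin{proof}
Put $s_0=n\log2$. Decompose $h\in\cH_{s+t+s_0}$ in $Q_0$ at height $e^s$. The good part belongs to
$\cH_{s+s_0}$, and (\ref{scale}) applies on each selected cube with $t+s_0$ in place of $s$. Hence
$$a(s+t+s_0)\leq a(s+s_0)+a(t+s_0).$$
By Fekete's lemma, $\kappa=\lim_{s\to\infty}a(s)/s$ exists and equals $\inf_{s>0}a(s+s_0)/s$. Thus
$\kappa\leq C$ and $a(s)\geq\kappa s-C$.

For the upper bound we insert one function into another. Let $h_1=e^s\one_E\in\cH_s$, where $E$ is a
finite disjoint union of cubes $Q$, and let $h_2\in\cH_t$. For each $Q$ let $Q'$ be the cube with
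$(Q')^*=Q$. Let $h^Q$ be the copy of $h_2$ on $Q'$, normalized to have integral $m_Q=e^s|Q|$. Then
$\sum m_Q=1$, and $h=\sum h^Q\in\cH_{s+t+s_1}$ with $s_1=n\log(2\sqrt n)$. Write
$$
h-h_1=\sum_Q(b^Q+c^Q),\qquad b^Q=h^Q-\frac{m_Q}{|Q'|}\one_{Q'},\qquad
c^Q=\frac{m_Q}{|Q'|}\one_{Q'}-e^s\one_Q .
$$
By invariance, $\|Ub^Q\|_1=m_Q\|U(h_2-\one_{Q_0})\|_1$. By (\ref{atom}), both $\|Uc^Q\|_1$ and
$\int_{\R^n\setminus Q}|Ub^Q|$ are at most $Cm_Q$. Also
$\int_E|U(h_1-\one_{Q_0})|\leq C|E|^{1/2}\|h_1\|_2=C$. Therefore $U(h-\one_{Q_0})$ is within distance
$C$ in $L^1$ of
$$\one_{\R^n\setminus E}\,U(h_1-\one_{Q_0})+\sum_Q\one_Q\,Ub^Q,$$
whose terms have disjoint supports. Taking suprema over $h_1$ and $h_2$, we get
$$a(s+t+s_1)\geq a(s)+a(t)-C .$$
Iteration gives $a(j(s+s_1))\geq j(a(s)-C)$. Dividing by $j$ and letting $j\to\infty$, we obtain
$a(s)\leq\kappa(s+s_1)+C$.

Finally let $h=\delta^{-n}\one_{\delta Q_0}$. By (\ref{hor}),
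$\int_{|x|\geq\sqrt n\delta}|Uh(x)-K(-x)|dx\leq C$, while $\int_{|x|\leq1}|U\one_{Q_0}|dx\leq C$. Hence
$a(n\log\frac1\delta)\geq\log\frac1{\sqrt n\delta}\int_{S^{n-1}}|K|d\sigma-C$, and (\ref{point}) follows
as $\delta\to0$.
\end{proof}

\subsection{Upper bounds}

The next lemma holds for arbitrary $X$ and $Y$, and will be used again in Section 3.

\begin{lemma}\label{L6}
Let $T$ be linear and bounded on $L^2$, and let $A\geq0$ and $B,\Lambda>0$. Suppose that
\begin{equation}\label{restr}
\frac1{|E|}\int_E|Tf|\,dx\leq A\log^+\frac{|F|}{\Lambda|E|}
+B\min\Big\{1,\frac{|F|}{\Lambda|E|}\Big\}^{1/2}
\end{equation}
whenever $0<|E|,|F|<\infty$ and $|f|\leq\one_F$. Then $\|T\|_p\leq \Lambda^{-1/p}(Ap+2B)$ for $p\geq4$.
If $A>0$, $|f|\leq\one_F$ and $\lambda>B$, then $|\{|Tf|>\lambda\}|\leq\Lambda^{-1}|F|e^{-(\lambda-B)/A}$.
\end{lemma}

\begin{proof}
The last assertion is (\ref{restr}) with $E=\{|Tf|>\lambda\}$. Now let $f$ be simple, and let $f^*$ be
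the decreasing rearrangement of $|f|$. Apply (\ref{restr}), with $|E|=t$, to each layer in
$f=\int_0^\infty(f/|f|)\one_{\{|f|>\tau\}}d\tau$. Fubini's theorem gives
$$
(Tf)^*(t)\leq A\int_1^\infty f^*(\Lambda tr)\frac{dr}{r}
+\frac B2\int_0^1f^*(\Lambda tr)\frac{dr}{\sqrt r}.
$$
The $L^p(dt)$ norm of $f^*(\Lambda tr)$ is $(\Lambda r)^{-1/p}\|f\|_p$. Minkowski's inequality
therefore yields $\|T\|_p\leq\Lambda^{-1/p}(Ap+B/(1-2/p))$.
\end{proof}

We claim that (\ref{restr}) holds with $A=\kappa$, $B=C$ and $\Lambda=1$. If $|F|\leq|E|$, this follows
from the $L^2$ bound. If $|E|<|F|$, decompose $\one_E$ at height $|E|/|F|$. The good part satisfies
$\int_F|Ug|\leq C|F|^{1/2}\|g\|_2\leq C|E|$. Using (\ref{scale}) and Proposition \ref{P5} for the bad
parts, we get
$$\Big|\int_ETf\,dx\Big|\leq\int_F|U\one_E|\,dx\leq|E|\Big(\kappa\log\frac{|F|}{|E|}+C\Big).$$
Apply this to $E\cap\{Tf\geq0\}$ and to $E\cap\{Tf<0\}$, and add. Since $x\log(1/x)$ is bounded on
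$(0,1]$, the claim follows. Consequently
\begin{equation}\label{upper}
\|T\|_p\leq\kappa p+C,\qquad p\geq4 .
\end{equation}

\subsection{Test functions}

In this subsection $\kappa>0$. Because the error in Proposition \ref{P5} is bounded, an almost maximizer
at a large height is almost optimal between any two intermediate heights. This leads to the following.

\begin{lemma}\label{L7}
For every integer $N\geq1$ there are sets $Q_0^*=W_0\supset W_1\supset\dots\supset W_N$, an $X$-valued
function $\varphi$ with $|\varphi|\leq1$, and functions $\psi_0,\dots,\psi_N$ such that
$$|W_j|\leq Ce^{-j},\qquad 0\leq\psi_j\leq Ce^j\one_{W_j},\qquad\int\psi_j\,dx\leq1,$$
and such that $M_{ij}=\int\psi_j\,T(\varphi\one_{W_i})\,dx$ satisfies
$$M_{ij}\geq\kappa(j-i)-C\quad(i\leq j),\qquad |M_{ij}|\leq Ce^{(j-i)/2}\quad(i>j).$$
\end{lemma}

\begin{proof}
Let $J>N$ be an integer. Choose $h\in\cH_J$ and $|\varphi|\leq1$ with
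\begin{equation}\label{almost}
\int\langle\varphi,U(h-\one_{Q_0})\rangle\,dx\geq\kappa J-C .
\end{equation}
For $1\leq j\leq J$ let $\cQ_j$ be the selected cubes and $g_j$ the good part of $h$ at height $e^j$.
Put $\cQ_0=\{Q_0\}$ and $g_0=\one_{Q_0}$, and note that $g_J=h$. Let $V_j$ and $W_j$ be the unions of the
cubes $Q$ and $Q^*$, respectively, over $Q\in\cQ_j$. These sets decrease with $j$, and
$|W_j|\leq Ce^{-j}$. For $i\leq j$ we have
$$g_j-g_i=\sum_{Q\in\cQ_i}(g_j-(g_j)_Q)\one_Q,\qquad (g_j)_Q=h_Q\geq e^i,\qquad g_j\leq2^ne^j .$$
Hence (\ref{atom}), (\ref{scale}) and Proposition \ref{P5} give
\begin{equation}\label{step}
\|U(g_j-g_i)\|_1\leq\big(\kappa(j-i)+C\big)\int_{V_i}h\,dx,\qquad
\int_{\R^n\setminus W_i}|U(g_j-g_i)|\,dx\leq C .
\end{equation}
Subtract from (\ref{almost}) the first bound in (\ref{step}) for the pairs $(0,i)$ and $(j,J)$. This shows
that $\int\langle\varphi,U(g_j-g_i)\rangle\geq\kappa(j-i)-C$. By the second bound in (\ref{step}), and since
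$\int_{W_i}|Ug_i|\leq C|W_i|^{1/2}\|g_i\|_2\leq C$, we obtain
\begin{equation}\label{gij}
\int g_j\,T(\varphi\one_{W_i})\,dx\geq\kappa(j-i)-C .
\end{equation}
Let $\mu_j=\int_{Q_0\setminus V_j}h$. From (\ref{almost}) and (\ref{step}) for the pairs $(0,j)$ and
$(j,J)$ we get $\kappa(J-j)\mu_j\leq C$. Thus $\psi_j=g_j\one_{V_j}$ satisfies
$\|g_j-\psi_j\|_2^2\leq e^j\mu_j\leq1$ for all $j\leq N$, once $J$ is large. So (\ref{gij}) holds with
$\psi_j$ in place of $g_j$. The estimate for $i>j$ follows from the $L^2$ bound.
\end{proof}

Let $p\geq4$ and $q=p/(p-1)$, and set
$$f=\sum_{i=0}^Ne^{i/p}\varphi\one_{W_i},\qquad G=\sum_{j=0}^Ne^{-j/p}\psi_j .$$
On $W_i\setminus W_{i+1}$ (with $W_{N+1}=\emptyset$) we have $|f|\leq(p+1)e^{i/p}$. Hence
$\|f\|_p\leq(p+1)(C(N+1))^{1/p}$. The size conditions in Lemma \ref{L7} give
$\int\psi_j\psi_l^{1/2}\leq Ce^{j/2-|j-l|/2}$, so that
$$\int\psi_jG^{1/2}dx\leq\sum_le^{-l/(2p)}\int\psi_j\psi_l^{1/2}dx\leq Ce^{j/(2q)} .$$
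Since $2(q-1)\leq1$ and $\int\psi_j\leq1$, H\"older's inequality yields
$$
\|G\|_q^q=\sum_je^{-j/p}\int\psi_jG^{q-1}dx
\leq\sum_je^{-j/p}\big(Ce^{j/(2q)}\big)^{2(q-1)}=C^{2(q-1)}(N+1).
$$
Therefore $\|f\|_p\|G\|_q\leq C^{3/p}(p+1)(N+1)$. On the other hand
$\int G\,Tf=\sum_{i,j} e^{(i-j)/p}M_{ij}$, and so
$$
\liminf_{N\to\infty}\frac1{N+1}\int G\,Tf\,dx\geq\sum_{d\geq0}e^{-d/p}(\kappa d-C)
-C\sum_{d\geq1}e^{d/p-d/2}\geq\kappa p^2-Cp .
$$
We conclude that
\begin{equation}\label{lower}
\|T\|_p\geq\kappa p-C,\qquad p\geq4 .
\end{equation}
This is trivially true when $\kappa=0$ as well.

Next take $f_N=\varphi\one_{W_0}$, and allow constants to depend on $\kappa$. For $\lambda\geq0$ let $j$
be the least integer with $\kappa j-C\geq\lambda+1$, where $C$ is the constant of Lemma \ref{L7}. If
$j\leq N$, then $\int\psi_j(Tf_N-\lambda)^+\geq1$, and hence
$\int_{W_0}(Tf_N-\lambda)^+\geq2c\,e^{-\lambda/\kappa}$ for some $c>0$. By the distribution bound of Lemma
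\ref{L6}, $\int(Tf_N-\lambda-L)^+\leq c\,e^{-\lambda/\kappa}$ for a large constant $L$. Subtracting, we find
\begin{equation}\label{taillow}
|\{x\in Q_0^*:Tf_N(x)>\lambda\}|\geq\frac cL\,e^{-\lambda/\kappa},\qquad 0\leq\lambda\leq\kappa N-C-1 .
\end{equation}

\subsection{Completion of the proof of Theorems \ref{T1} and \ref{T2}}\label{S24}

Let $Y$ be arbitrary and $d=\dim Y$. For $v\in Y^*$ put $T_vf=\langle Tf,v\rangle$. The estimates
(\ref{upper}) and (\ref{lower}) hold for $T_v$ with $C$ uniform in $|v|=1$. In particular
$\kappa(T_v)=\lim_{p\to\infty}\|T_v\|_p/p$ is a seminorm in $v$. Define
$\kappa=\max_{|v|=1}\kappa(T_v)$. By (\ref{point}), $\kappa>0$, and by (\ref{lower}),
$\|T\|_p\geq\kappa p-C$.

For $0<\epsilon\leq1/2$ the unit sphere of $Y^*$ has an $\epsilon$-net $\mathcal N$ with at most
$(3/\epsilon)^d$ points, and $(1-\epsilon)|y|\leq\max_{v\in\mathcal N}\langle y,v\rangle$. If $Y$ is
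polyhedral, the last inequality holds with $\epsilon=0$ and a fixed finite set $\mathcal N$. By
(\ref{upper}),
$$\|T\|_p\leq(1-\epsilon)^{-1}(\#\mathcal N)^{1/p}(\kappa p+C).$$
Taking $\epsilon=1/p$, or $\epsilon=0$ in the polyhedral case, proves Theorem \ref{T1} for $p\geq4$.
The range $2\leq p\leq4$ follows by interpolation.

In the same way, the distribution bound of Lemma \ref{L6}, used with $A=\kappa$ for each $T_v$ and with
$\epsilon=1/(2+\lambda)$ or $\epsilon=0$, gives the upper bounds in Theorem \ref{T2}. They imply
(\ref{exp}) for $\gamma<1/\kappa$. For the converse choose $v$ with $\kappa(T_v)=\kappa$, and move
$Q_0^*$ into $\Omega$ by a dilation and a translation. Then (\ref{taillow}) gives the lower bound in
Theorem \ref{T2}. Integrating (\ref{taillow}) against $e^{\lambda/\kappa}$ and letting $N\to\infty$ shows
that (\ref{exp}) fails for $\gamma=1/\kappa$. \hfill$\Box$

\medskip
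As an example let $T=S$, with $X=Y=\C$. For real $h$ and $|v|=1$ we have $|T_v^*h|=|Sh|$. Apply
(\ref{EH}) to $h=e^s\one_E\in\cH_s$. The integrals of $|Sh|$ over $E$, of $|S\one_{Q_0}|$ over $\mathbb D$,
and of $|S(h-\one_{Q_0})|$ outside $\mathbb D$ are bounded, so $a(s)\leq s+C$. Together with (\ref{point})
this gives $\kappa(S)=1$.

\section{Proof of Theorems \ref{T3} and \ref{T4}}

In this section $k\geq36$, the letter $C$ denotes absolute constants, and $dz$ is area measure. After
multiplication by a unimodular constant, $R^k$ becomes the principal value convolution $T$ with the kernel
$$K(z)=\frac{k}{2\pi}\,\frac{\omega(z)}{|z|^2},\qquad\omega(z)=\Big(\frac{\bar z}{|z|}\Big)^k$$
(see \cite{IM}). The operator $T$ is unitary on $L^2(\C)$, and its transpose is $T^t=(-1)^kT$. We have
\begin{equation}\label{smooth}
|K(z-w)-K(z)|\leq Ck^2|w|/|z|^3,\qquad |w|\leq|z|/2 .
\end{equation}

\subsection{Preliminaries and lower bounds}

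Fix a smooth $\chi\geq0$, supported in $[1/2,2]$, with $\sum_{j\in\mathbb Z}\chi(2^{-j}t)=1$ for $t>0$.
Put $\chi_r(z)=\chi(|z|/r)$ and $u_r=T^t(\bar\omega\chi_r)$. Note that $\int\chi_r|K|\,dz=k\log2$.

\begin{lemma}\label{L8}
We have $|u_r(w)|\leq C(kr/|w|)^{1/2}$ for all $w\neq0$, and
$|u_r(w)-k\log2|\leq Ck^2|w|/r$ for $|w|\leq r/k$.
\end{lemma}

\begin{proof}
The function $u_r(w)={\rm p.v.}\int K(z-w)\bar\omega(z)\chi_r(z)dz$ is smooth. It is radial, because a
rotation multiplies $K$ and $\bar\omega$ by reciprocal factors. By Plancherel's theorem,
$\|u_r\|_2\leq Cr$ and $\|\nabla u_r\|_2\leq Ck$. As in \cite{St},
$$|u_r(w)|^2\leq2\int_{|w|}^\infty|u_r||u_r'|\,dt\leq\frac{\|u_r\|_2\|\nabla u_r\|_2}{\pi|w|}.$$
The second assertion follows from (\ref{smooth}).
\end{proof}

Let $f=\sum_{j\leq-1}\bar\omega\chi_{2^j}$, so that $|f|\leq\one_{\mathbb D}$. By Lemma \ref{L8},
$|Tf(w)|\geq k\log\frac1{k|w|}-Ck$ for almost all $|w|\leq1/k$. This proves the last assertion of Theorem
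\ref{T4}.

Now let $p\geq8$ and $f=\sum_{j=0}^J2^{-2j/p}\bar\omega\chi_{2^j}$. Then $|f(z)|^p\leq4/|z|^2$, so
$\|f\|_p^p\leq8\pi(J+2)\log2$. If $1\leq k|w|\leq2^{J-\sqrt J}$ and $J$ is large in terms of $p$, Lemma
\ref{L8} gives
$$
|Tf(w)|\geq k\log2\sum_{k|w|\leq2^j\leq2^J}2^{-2j/p}-Ck(k|w|)^{-2/p}
\geq k(k|w|)^{-2/p}\Big(\frac p2-C\Big).
$$
Integrate the $p$-th power over these $w$ and let $J\to\infty$. We get
$\|T\|_p\geq4^{-1/p}k^{1-2/p}(p/2-C)$, which is the lower bound in Theorem \ref{T3} after enlarging $C$.
For $p<8$ that bound is trivial.

\subsection{Blow-up analysis}

A \emph{pair} $(h,Q)$ consists of a square $Q$ and a complex function $h$ with $|h|\leq\one_Q$ and
$m=\|h\|_1>0$. We call $m$ its mass and $m/|Q|$ its density. We say that a set $B$ carries the mass
$\int_B|h|$. The \emph{excess} of the pair is
$$\cE(h,Q)=\|T(h-h_Q\one_Q)\|_1-\frac k2\,m\log\frac{|Q|}m .$$

\begin{proposition}\label{P9}
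There are absolute constants $k_0$ and $C_0$ such that $\cE(h,Q)\leq C_0km$ for all $k\geq k_0$ and all
pairs $(h,Q)$.
\end{proposition}

Fix $0<\epsilon<1$, and let $D$ be the supremum of $\cE(h,Q)/m$ over all pairs of density at least
$\epsilon$. As in (\ref{atom}), $D<\infty$, and the pair $(\one_Q,Q)$ shows that $D\geq0$. We must bound
$D/k$ independently of $\epsilon$ and $k$. If a function $h$ with $|h|\leq1$ is decomposed at a height
$\alpha\geq\epsilon$, then by the definition of $D$,
\begin{equation}\label{bad}
\sum_P\|Tb_P\|_1\leq\Big(\frac k2\log\frac1\alpha+D\Big)\sum_P\int_P|h|\,dz .
\end{equation}

The first lemma passes from a pair to a disc that carries most of its mass. It shows that mass left far
outside the disc lowers the excess.

\begin{lemma}\label{L10}
There are absolute constants $\eta\in(0,1/200]$ and $C_1$ with the following property. Let $(h,Q)$ be a
pair of mass $m$ and density at least $\epsilon$, and let $\ell$ be the side of $Q$. Let $B$ be a disc of
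radius $\rho\leq\ell$ that carries a mass $m_*\geq(1-2\eta)m$. Let $Q_B$ be its circumscribed square, and
$MB$ its concentric dilate, where $2\leq M\leq k$. Then
$$
\cE(h,Q)\leq\cE(h\one_B,Q_B)+D(m-m_*)+C_1km-\frac k2\log\frac M2\int_{\C\setminus MB}|h|\,dz .
$$
\end{lemma}

\begin{proof}
The constants $C$ below do not depend on $\eta\leq1/200$. We may assume that $B$ is centered at $0$. Then
$Q\subset\{|w|\leq3\ell\}$.

\emph{Step 1. Decomposition at a variable height.} For $i\geq0$ with $d_i=2^i\rho\leq3\ell$, set
$$
h_i=h\one_{\{d_i\leq|w|<2d_i\}},\qquad m_i=\|h_i\|_1,\qquad
\sigma_i=\max\{\rho,d_i/k\},\qquad\alpha_i=m/\sigma_i^2 .
$$
Then $\sum m_i=m-m_*\leq2\eta m$ and $d_i/\sigma_i=\min\{2^i,k\}$. Since $\rho\leq\sigma_i\leq\ell$ and
$m_*\leq\pi\rho^2$, we have $\epsilon\leq\alpha_i\leq4$. Decompose $h_i=g_i+\sum_Pb_{i,P}$ in $\C$ at
height $\alpha_i$. The selected squares have area at most $2\eta\sigma_i^2\leq d_i^2/100$. Hence
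$$
{\rm supp}\,g_i\subset\{d_i/2\leq|w|\leq3d_i\},\qquad|g_i|\leq4\alpha_i,\qquad\|g_i\|_1\leq m_i .
$$
Since $\log(4/\alpha_i)\geq0$ and $D\geq0$, (\ref{bad}) gives
\begin{equation}\label{badi}
\sum_P\|Tb_{i,P}\|_1\leq m_i\Big(\frac k2\log\frac{4\sigma_i^2}{m}+D\Big).
\end{equation}
Put $g_*=(h\one_B)_{Q_B}\one_{Q_B}$ and $g=g_*+\sum g_i$. Then
\begin{equation}\label{split}
h-h_Q\one_Q=(h\one_B-g_*)+\sum_{i,P}b_{i,P}+(g-h_Q\one_Q).
\end{equation}
The last term has mean zero and is supported in $\{|w|\leq9\ell\}$. By (\ref{smooth}), its transform has
$L^1$ norm at most $Ckm$ on $\{|z|\geq k\ell/2\}$. Moreover $\|g\|_2\leq Cm/\rho$ and
$\|h_Q\one_Q\|_2\leq m/\ell$, so by the Cauchy--Schwarz inequality
$$\int_{|z|\leq k\rho}|Tg|\,dz+\int_{|z|\leq k\ell}|T(h_Q\one_Q)|\,dz\leq Ckm .$$
Let $\cR$ be the set of radii $r=2^jk\rho$ with $j\geq0$ and $r\leq k\ell$. We have shown that
\begin{equation}\label{annuli}
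\|T(g-h_Q\one_Q)\|_1\leq\sum_{r\in\cR}\int\chi_r|Tg|\,dz+Ckm .
\end{equation}

\emph{Step 2. Expansion around the transform of a point mass.} For $r\in\cR$ write
$g=G_1+G_2+G_3+G_4$, where $G_1,\dots,G_4$ collect the $g_i$ with
$$d_i\leq r/k,\qquad r/k<d_i\leq r/16,\qquad r/16<d_i\leq16r,\qquad d_i>16r,$$
respectively, and $G_1$ also contains $g_*$. Let
$$\zeta_r=\int G_1\,dz,\qquad\mu_r=m_*+\sum_{d_i\leq r/k}m_i,\qquad V=\mu_r|K|,\qquad H=T(G_2+G_3).$$
Then $|\zeta_r|\leq\mu_r$ and $m/2\leq\mu_r\leq m$. Applying $|y|\leq(V^2+|y|^2)/(2V)$ to
$y=\zeta_rK+H$, we obtain
\begin{equation}\label{expand}
|Tg|\leq V+{\rm Re}\Big(\frac{\bar\zeta_r}{\mu_r}\,\bar\omega H\Big)+|TG_1-\zeta_rK|+|TG_4|
+\frac{|TG_3|^2}{V}+\frac{|TG_2|^2}{V}.
\end{equation}
We multiply by $\chi_r$, integrate, and sum over $r\in\cR$. The first term gives
$$
k\log2\sum_{r\in\cR}\mu_r\leq km_*\log\frac\ell\rho+k\sum_im_i\log\frac{\ell}{d_i}+Ckm .
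$$
For the next four terms we use, in this order, Lemma \ref{L8}, the estimate (\ref{smooth}), the size of
$K$, and the $L^2$ bound together with $\alpha_i\leq k^2m/d_i^2$:
\begin{align*}
\Big|\int\chi_r\bar\omega H\,dz\Big|&=\Big|\int u_r(G_2+G_3)\,dw\Big|
 \leq Ck\sum_{d_i>r/k}m_i\Big(\frac{r}{kd_i}\Big)^{1/2},\\
\int\chi_r|TG_1-\zeta_rK|\,dz&\leq Ck\Big(m_*\frac{k\rho}r+\sum_{d_i\leq r/k}m_i\frac{kd_i}{r}\Big),\\
\int\chi_r|TG_4|\,dz&\leq Ck\sum_{d_i>16r}m_i\frac{r^2}{d_i^2},\\
\int\chi_r\frac{|TG_3|^2}{V}\,dz&\leq\frac{Cr^2}{km}\|G_3\|_2^2\leq Ck\sum_{r/16<d_i\leq16r}m_i .
\end{align*}
For fixed $i$, each sum over $r$ is geometric or has boundedly many terms. So these four terms contribute
at most $Ckm$ in total.

On the support of $\chi_r$ we have $|TG_2|\leq Ckr^{-2}\|G_2\|_1$, and $\|G_2\|_1\leq2\eta m$. Hence
$$\int\chi_r\frac{|TG_2|^2}{V}\,dz\leq C\eta k\sum_{r/k<d_i\leq r/16}m_i .$$
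A given index $i$ occurs here for at most $\min\{i,\log_2k\}=\log_2(d_i/\sigma_i)$ radii $r\in\cR$. We
fix $\eta$ so small that the last term of (\ref{expand}) contributes at most
$\frac k2\sum m_i\log(d_i/\sigma_i)$.

\emph{Step 3. Conclusion.} Combine Step 2 with (\ref{badi}), (\ref{split}) and (\ref{annuli}), and note that
\begin{gather*}
\frac k2\log\frac{\sigma_i^2}{m}+k\log\frac\ell{d_i}=\frac k2\log\frac{\ell^2}{m}-k\log\frac{d_i}{\sigma_i},\\
\|T(h\one_B-g_*)\|_1+km_*\log\frac\ell\rho\leq\cE(h\one_B,Q_B)+\frac k2\,m_*\log\frac{\ell^2}{m}+Ckm .
\end{gather*}
We arrive at
$$\cE(h,Q)\leq\cE(h\one_B,Q_B)+D(m-m_*)+C_1km-\frac k2\sum_im_i\log\min\{2^i,k\}.$$
If the $i$-th annulus meets $\C\setminus MB$, then $\min\{2^i,k\}\geq M/2$. The lemma follows.
\end{proof}

From now on $\eta$ and $C_1$ are fixed. The second lemma treats pairs that are not concentrated near a
point.

\begin{lemma}\label{L11}
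For every $\delta\in(0,1)$ and $L>0$ there is $N=N(\delta,L)\geq2$ with the following property. Suppose
that $k\geq16N$ and $D\geq k\log N$. Let $(h,Q)$ be a pair of mass $m$ and density at least $\epsilon/4$,
and let $\ell$ be the side of $Q$. If every disc of radius $\delta\ell$ carries a mass at most
$(1-\eta)m$, then $\cE(h,Q)\leq(D-Lk)m$.
\end{lemma}

\begin{proof}
Assume that $Q$ is centered at $0$, and let $N\geq3/\delta$. Decompose $h=g+\sum b_P$ in $Q$ at height
$\alpha=N^2m/\ell^2\geq\epsilon$. Since $D\geq k\log N$ and $m\leq\ell^2$, the factor in (\ref{bad}) is
nonnegative. Therefore
\begin{equation}\label{bad2}
\sum_P\|Tb_P\|_1\leq m\Big(\frac k2\log\frac{\ell^2}m-k\log N+D\Big).
\end{equation}
We have $\|g\|_2\leq2Nm/\ell$. Arguing as for (\ref{annuli}), with $Z=\{k\ell/N\leq|z|\leq k\ell\}$, we get
\begin{equation}\label{good2}
\|T(g-h_Q\one_Q)\|_1\leq\int_Z|Tg|\,dz+Ckm .
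\end{equation}
Let $G$ be the good part of $|h|$ at the same height. Then $\int G=m$ and $g=\theta G$ with
$|\theta|\leq1$. For $z\in Z$,
$$Tg(z)=\frac1{2m}\iint\big(\theta(w)K(z-w)+\theta(w')K(z-w')\big)G(w)G(w')\,dw\,dw' .$$
By convexity, it follows that $\int_Z|Tg|\leq m^{-1}\iint I(w,w')G(w)G(w')\,dw\,dw'$, where
$$I(w,w')=\sup_{|\tau|=1}\frac12\int_Z|\tau K(z-w)+K(z-w')|\,dz\leq k\log N+Ck .$$

We improve this bound when $v=w-w'$ satisfies $|v|\geq\delta\ell/2$. For complex $a$ and $b\neq0$, the
inequality $|\cos(t/2)|\leq(3+\cos t)/4$ gives
\begin{equation}\label{cos}
\frac12|a+b|\leq\frac34|a|+\frac14{\rm Re}\frac{a\bar b}{|b|}+\frac12\big||a|-|b|\big| .
\end{equation}
Let $r$ run over the radii $2^jk\ell/(2N)\leq4k\ell$ with $j\geq0$. There are at most $\log_2N+4$ of
them, and $\sum_r\chi_r(z-w')=1$ on $Z$. On the support of $\chi_r(y)$ we have $|y|\geq4\ell\geq2|v|$,
so $\big||K(y-v)|-|K(y)|\big|\leq Ck\ell/|y|^3$. The integral of this error against $\sum_r\chi_r$ is at
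most $Ck$. Apply (\ref{cos}) with $a=\tau K(y-v)$ and $b=K(y)$, where $y=z-w'$. Lemma \ref{L8} yields
$$I(w,w')\leq\sum_r\Big(\frac34k\log2+\frac14|u_r(v)|\Big)+Ck\leq\frac34k\log N+C\delta^{-1/2}k .$$

The selected squares have diameter at most $\sqrt2\ell/N<\delta\ell/2$. Hence for each $w'$,
$$\int_{|w-w'|<\delta\ell/2}G(w)\,dw\leq\int_{|w-w'|<\delta\ell}|h(w)|\,dw\leq(1-\eta)m .$$
Thus $\int_Z|Tg|\leq m\big((1-\eta/4)k\log N+C\delta^{-1/2}k\big)$. With (\ref{bad2}) and (\ref{good2})
this gives
$$\cE(h,Q)\leq m\Big(D-\frac\eta4k\log N+C\delta^{-1/2}k\Big),$$
and it remains to take $N$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P9}]
Choose $M\geq2$ with $\frac\eta2\log\frac M2\geq C_1+1$. Let $N$ be given by Lemma \ref{L11} for
$\delta=1/(2M)$ and $L=2(C_1+1)$. Put $k_0=\max\{36,M,16N\}$ and $C_0=\log N$. These are absolute
constants.

Suppose that $k\geq k_0$ and $D\geq C_0k$. Let $(h,Q)$ be any pair of density at least $\epsilon$, with
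mass $m$ and side $\ell$. The concentration function
$$\Phi(\rho)=\max_{z\in\C}\int_{|w-z|<\rho}|h(w)|\,dw$$
is continuous and nondecreasing, with $\Phi(0)=0$ and $\Phi(\ell/\sqrt2)=m$. Choose
$0<\rho_2<\rho_1<\ell/\sqrt2$ such that
$$\Phi(\rho_1)=(1-\eta)m,\qquad\Phi(\rho_2)=(1-2\eta)m,$$
and let $B_1$ and $B_2$ be discs at which these maxima are attained.

\emph{Case 1. $\rho_1\geq M\rho_2$.} The complement of $MB_2$ carries a mass at least $\eta m$. The pair
$(h\one_{B_2},Q_{B_2})$ has density at least $M^2m/(4\ell^2)\geq\epsilon$, so its excess is at most
$D(1-2\eta)m$. Lemma \ref{L10} with $B=B_2$ gives
$$\cE(h,Q)\leq Dm+C_1km-\frac k2\,\eta m\log\frac M2\leq(D-k)m .$$

\emph{Case 2. $\rho_1<M\rho_2$.} The pair $(h\one_{B_1},Q_{B_1})$ has side $2\rho_1$, mass
$m_*=(1-\eta)m$ and density at least $\epsilon/4$. Every disc of radius $2\delta\rho_1<\rho_2$ carries a
mass at most $(1-2\eta)m\leq(1-\eta)m_*$. So Lemma \ref{L11} applies to this pair, and Lemma \ref{L10}
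with $B=B_1$ gives
$$\cE(h,Q)\leq(D-Lk)m_*+D(m-m_*)+C_1km\leq(D-k)m .$$

Taking the supremum over all such pairs, we get $D\leq D-k$, which is impossible. Hence $D<C_0k$. As
$\epsilon$ was arbitrary, the proposition is proved.
\end{proof}

\subsection{Completion of the proof of Theorems \ref{T3} and \ref{T4}}

Let $k\geq k_0$, $0<|E|,|F|<\infty$ and $|f|\leq\one_F$. Choose $h$ with $|h|=\one_E$ and
$h\,Tf=|Tf|$ on $E$. Since $T^t=\pm T$, we have $\int_E|Tf|\leq\int_F|Th|$.

If $|F|\leq k^2|E|$, the last integral is at most
$$(|E||F|)^{1/2}=k|E|\Big(\frac{|F|}{k^2|E|}\Big)^{1/2}.$$
Otherwise decompose $h$ at height $\alpha=k^2|E|/|F|<1$. The good part contributes at most
$|F|^{1/2}(4\alpha|E|)^{1/2}=2k|E|$. By Proposition \ref{P9}, the bad parts contribute at most
$|E|(\frac k2\log\frac1\alpha+C_0k)$. Hence (\ref{restr}) holds with
$$A=\frac k2,\qquad B=(C_0+2)k,\qquad\Lambda=k^2 .$$

Lemma \ref{L6} now gives the upper bound in Theorem \ref{T3} for $p\geq4$. Interpolation between
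$\|T\|_2=1$ and $\|T\|_4\leq Ck^{1/2}$ gives it for $2\leq p\leq4$. The lower bound was proved in Section
3.1. To compare with (\ref{conj}), note that $\Gamma(1/p)/\Gamma(1/q)=p\,e^{O(1/p)}$. Since
$\Gamma'/\Gamma=\log k+O(1)$ on $[k/2,k/2+1]$, we also have
$$\frac{\Gamma(k/2+1-1/p)}{\Gamma(k/2+1/p)}=\frac k2\,k^{-2/p}e^{O(1/p)} .$$
Thus $\gamma_k(p)=\frac p2k^{1-2/p}e^{O(1/p)}$, and Theorem \ref{T3} is proved.

Finally, Lemma \ref{L6} gives the estimate of Theorem \ref{T4} for $\lambda>B$. For $k\leq\lambda\leq B$
it follows from $|\{|Tf|>\lambda\}|\leq|\Omega|/\lambda^2$. The reverse inequality was obtained in Section
3.1. \hfill$\Box$

\end{document}
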